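\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title{Nori's Fundamental Group and Anabelian Geometry in Higher Dimension}
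\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety over an algebraically closed field $k$ of characteristic $p>0$. The \textit{Nori type} of $X$ consists of Nori's fundamental group scheme, the cohomology of $X$ with coefficients in its representations, and the Frobenius map on this cohomology. We prove that over $\bar{\F}_p$ a general hypersurface of class $n\theta$ in a general principally polarized abelian variety $(A,\theta)$ of dimension at least $4$, where $n\geq3$ is prime to $2p$, is determined by its Nori type among all smooth subvarieties of abelian varieties. No Galois action is used, and there is no ambiguity by Frobenius twists. For every smooth canonically polarized subvariety of an abelian variety, the Nori type determines the Albanese variety if the latter has no elliptic factor. Both theorems hold over arbitrary $k$ if Nori's group is replaced by the S-fundamental group scheme. With Nori's group itself and arbitrary $k$, we recover the Albanese variety up to isogeny whenever it is simple and of dimension greater than $\dim X$.
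\end{abstract}

\setcounter{section}{-1}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field $k$ of characteristic $p>0$, and let $x\in X(k)$. The essentially finite vector bundles on $X$ are the representations of a profinite $k$-group scheme $\pi^N(X,x)$, introduced by M. V. Nori \cite{Nori}. The numerically flat bundles form a larger Tannakian category, whose group is the S-fundamental group scheme $\pi^S(X,x)$ \cite{La}.

In \cite[\S5]{Zh}, L. Zhang suggested that $\pi^N$ should be a better tool than $\pi_1^{\text{\'et}}$ for recovering a scheme, as Grothendieck's anabelian program asks us to do. We confirm a form of this expectation for projective varieties of arbitrarily large dimension. Since $k$ is algebraically closed, there is no Galois group to help.

In higher dimension a group alone cannot be enough, because a smooth projective variety of dimension at least $3$ and its sufficiently ample smooth hypersurfaces have the same $\pi^N$ \cite{BH}. A. Schmidt and J. Stix \cite{SS} overcame the same difficulty in characteristic $0$ by passing from the \'etale fundamental group to the \'etale homotopy type. We need less than a homotopy type. Let $\pi$ be $\pi^N$ or $\pi^S$, and let $E_\rho$ be the bundle attached to a representation $\rho$ of $\pi(X,x)$. The \textit{Nori type} of $X$ (see \ref{type}) consists of
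\begin{enumerate}
\item the $k$-group scheme $\pi(X,x)$;
\item the functors $\rho\mapsto H^i(X,E_\rho)$;
\item the Frobenius maps $H^i(X,E_\rho)\to H^i(X,F^*E_\rho)$.
\end{enumerate}
In the first two theorems we assume that
\begin{equation}\label{star}
\text{either $k=\bar{\F}_p$ and $\pi=\pi^N$,\quad or $k$ is arbitrary and $\pi=\pi^S$.}\tag{$*$}
\end{equation}

\begin{thm}[See \ref{reconstruct}, \ref{theta} and \ref{general}]\label{A}
Assume \eqref{star}. Let $g\geq4$, and let $n\geq3$ be prime to $2p$. In the space of triples $(A,\theta,X)$, where $(A,\theta)$ is a principally polarized abelian variety of dimension $g$ and $X\subset A$ is a divisor of class $n\theta$, there is a dense open subset on which $X$ is smooth and has the following property. If $Y$ is a smooth closed subvariety of any abelian variety, and the Nori types of $X$ and $Y$ are isomorphic, then
$$X\cong Y\quad\text{as $k$-schemes.}$$
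Every smooth theta divisor in a principally polarized abelian variety of dimension at least $4$ without elliptic factor has the same property.
\end{thm}

The hypersurfaces in \ref{A} depend on $g(g+1)/2+n^g-1$ parameters up to translation. No invariant of the \'etale topos can give the same conclusion, since a variety and its Frobenius twists have equivalent \'etale topoi. The first step of the proof needs no genericity and works in any codimension.

\begin{thm}[See \ref{albanese}]\label{B}
Assume \eqref{star}. Let $X$ be a smooth closed subvariety of an abelian variety, such that $\omega_X$ is ample and $\Alb(X)$ has no elliptic factor. For any smooth projective variety $Y$, an isomorphism between the Nori types of $X$ and $Y$ induces an isomorphism $\Alb(X)\cong\Alb(Y)$ of abelian varieties over $k$.
\end{thm}

These two theorems use only the cohomology in degree $\dim X$. If $k\neq\bar{\F}_p$, the group $\pi^N$ sees only the torsion points of the Picard variety. Even so, the Nori type has continuous moduli.

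\begin{thm}[See \ref{isogeny}]\label{C}
Let $k$ be arbitrary and $\pi=\pi^N$. Let $X$ and $Y$ be smooth projective varieties with isomorphic Nori types. If $\Alb(X)$ is simple and $\dim\Alb(X)>\dim X$, then $\Alb(X)$ and $\Alb(Y)$ are isogenous.
\end{thm}

Let us compare this with earlier work. The higher dimensional anabelian theorems of \cite{SS} depend on the Galois group of an arithmetic base field. For projective curves over $\bar{\F}_p$, work of Pop--Sa\"idi and Raynaud led to Tamagawa's theorem \cite{Ta} that $\pi_1^{\text{\'et}}$ determines a hyperbolic curve up to finitely many possibilities. Otabe \cite{Ot} recovered numerical invariants of curves from the linearly reductive quotient of $\pi^N$. Homotopical versions of Tannakian fundamental groups were constructed by To\"en \cite{To} and Mondal--Reinecke \cite{MR}. Castle and Hasson \cite{CH}, extending a theorem of Zilber, recover suitable pairs $X\subset A$, up to field isomorphisms and bijective isogenies, from the abstract group $A(k)$ and its subset $X(k)$. Neither of these sets is part of our data. We know of no earlier result like \ref{A} for projective varieties of dimension greater than one.

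Here is the idea. The cohomology of all line bundles in $P=(\Pic^0_X)_{\rm red}$ forms a complex on $P$ with a Frobenius operator. The Nori type knows this complex on the formal neighbourhood of each point, but not how these neighbourhoods fit together into a variety. The operator degenerates along a divisor $\Theta$. A formal isomorphism which respects a germ of $\Theta$ must be algebraic (\S2), and this recovers $P$ (\S3). For a general hypersurface, the Grothendieck--Lefschetz theorem on $\Theta$ then glues the local descriptions of the cokernel of Frobenius, and $X$ is the support of the inverse Fourier--Mukai transform of this cokernel (\S4).

For a curve, $\Theta$ is Raynaud's theta divisor \cite{Ra}, which is also the main tool of \cite{Ta}. The Fourier--Mukai description of Frobenius is due to Hacon and Patakfalvi \cite{HP,HP2}; see also \cite{Ba}.

\section*{Notations and Conventions}

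\begin{enumerate}[(i)]
\item The field $k$ is algebraically closed of characteristic $p>0$. Varieties are integral. The letter $F$ denotes the absolute Frobenius, and $\equiv$ denotes numerical equivalence.

\item The dual of an abelian variety $A$ is $A^\vee$, and its formal group is $\hat A$. For a closed subscheme $Z\subset A$, the completion of $Z$ at the origin is $\hat Z$. A \textit{coset} is a translate of an abelian subvariety. A \textit{factor} is an isogeny factor.

\item Given $(X,x)$, we put $d=\dim X$, $P=(\Pic^0_X)_{\rm red}$, $g=\dim P$ and $A=P^\vee=\Alb(X)$. The Albanese map sends $x$ to $0$. We write $\cP$ for the Poincar\'e bundle on $A\times P$ or on $X\times P$, and $\cP_z$ for its restriction over a point $z$ of either factor. Objects attached to a second variety $Y$ carry a prime.

\item For a coherent sheaf $\cF$ on $X$ or on $A$, put $\Phi(\cF)=Rpr_{2*}(pr_1^*\cF\otimes\cP)$. We use the following results of Mukai \cite{Mu}. The functor $\Phi:D^b(A)\to D^b(P)$ is an equivalence, $\Phi(\cO_A)=k(0)[-g]$, and $\Phi$ turns translations into twists by $\Pic^0(P)$. If $L$ is ample, then $\Phi(L)$ and $\Phi(L^{-1})[g]$ are vector bundles of rank $h^0(L)$. Their pull-backs along the polarization $A\to P$ defined by $L$ are direct sums of copies of $L^{-1}$ and of $L$ respectively. For an isogeny $\lambda$, the bundle $\lambda_*\cO$ is an iterated extension of line bundles belonging to the finite group $(\ker\lambda^\vee)(k)$.

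\item We denote by $V:P\to P$ the absolute Verschiebung, that is, the morphism of schemes with $V\circ F=[p]$. It is finite flat of degree $p^g$, and on closed points it is multiplication by $p$. One has $\Phi(F_*\cF)=V^*\Phi(\cF)$ \cite[\S2]{HP}. From $F^*V^*=[p]^*$ one gets $\ch_i(V^*\cG)\equiv p^i\ch_i(\cG)$ for every coherent sheaf $\cG$ on $P$.
\end{enumerate}

\section{The Nori Type of a Variety}

For a finite dimensional representation $\rho$ of $\pi(X,x)$, let $\rho^{(p)}$ be its Frobenius twist. We have $F^*E_\rho=E_{\rho^{(p)}}$, so pull-back along $F$ is a $p$-linear map
$$F:H^i(X,E_\rho)\longrightarrow H^i(X,E_{\rho^{(p)}}).$$

\begin{defn}\label{type}
Let $(X,x)$ and $(Y,y)$ be pointed smooth projective varieties. An \textit{isomorphism of Nori types} is an isomorphism of $k$-group schemes $h:\pi(X,x)\to\pi(Y,y)$ together with $k$-linear isomorphisms
$$H^i(Y,E_\rho)\cong H^i(X,E_{h^*\rho}),\qquad i\geq0,$$
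which are functorial in $\rho$ and commute with $F$.
\end{defn}

The inclusions $\cO_X\subset F_*\cO_X\subset F^2_*\cO_X\subset\cdots$ give a direct system of complexes
$$K_e:=\Phi(F^e_*\cO_X)=V^{e*}K_0.$$
Locally on $P$, each $K_e$ is a complex of finite free modules in degrees $0,\dots,d$. Put $M^i=\cH^i(K_0)$. The transition maps induce $\cO_P$-linear maps
$$\tau:M^i\to V^*M^i,\qquad\tau^e:M^i\to V^{e*}M^i.$$
By construction, $F^*\tau:F^*M^i\to[p]^*M^i$ is the linearization of the map on cohomology induced by the $p$-th power map $\cP\to\cP^{p}=(1\times[p])^*\cP$.

Let $\Pic^{\rm nt}_X$ be the group scheme of numerically trivial line bundles. A $k$-point of it is called \textit{visible} if it is torsion or if $\pi=\pi^S$. Under \eqref{star} all points are visible.

\begin{lem}\label{formal}
An isomorphism between the Nori types of $X$ and $Y$ induces
\begin{enumerate}[{\rm(i)}]
\item an isomorphism $\alpha$ from the group of visible points of $P$ to that of $P'$;
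\item an isomorphism of formal groups $\varphi:\hat P\to\hat P'$;
\item for every $i$ and every visible $z\in P(k)$, an isomorphism between the completed stalks of $M^i$ at $z$ and of $M'^i$ at $\alpha(z)$, lying over the map $z+\epsilon\mapsto\alpha(z)+\varphi(\epsilon)$.
\end{enumerate}
The isomorphisms in {\rm(iii)} commute with $\tau$ and $\tau'$. In particular they match the completed stalks of the kernels and of the cokernels of $\tau^e$ and $\tau'^e$.
\end{lem}

\begin{proof}
Let $\Lambda$ be a finite local $k$-algebra. A character $\chi:\pi(X,x)_\Lambda\to\mathbb G_{m,\Lambda}$ makes $\Lambda$ into a representation $\Lambda_\chi$ with a commuting action of $\Lambda$. By Tannaka duality, such characters correspond to the line bundles $L_\chi$ on $X_\Lambda$, rigidified along $x$, whose direct image on $X$ belongs to our Tannakian category. This direct image is the tensor product of the reduction of $L_\chi$ with a unipotent bundle. Unipotent bundles are essentially finite in characteristic $p$ \cite[Chapter IV]{Nori}. So the characters are exactly the points of $\Pic^{\rm nt}_X(\Lambda)$ with visible reduction.

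The visible points of $P$ form the maximal divisible subgroup of the group of characters over $k$, and $\hat P$ is the reduced subscheme of the formal group of $\Pic^{\rm nt}_X$. This gives (i) and (ii).

We have $H^i(X_\Lambda,L_\chi)=H^i(X,E_{\Lambda_\chi})$. The $\Lambda$-module structure and the maps attached to a change of $\Lambda$ come from morphisms of representations, so they are preserved. Letting $\Spec\Lambda$ run through the infinitesimal neighbourhoods of $z$, we get (iii) from the theorem on formal functions.

The $p$-th power map $H^i(X_\Lambda,L_\chi)\to H^i(X_\Lambda,L_\chi^p)$ is $F$ followed by the map induced by the morphism of representations $(\Lambda_\chi)^{(p)}\to\Lambda_{\chi^p}$, $1\otimes a\mapsto a^p$. Hence it is preserved, and so is $F^*\tau$. Since $F$ is faithfully flat on the completed local rings of $P$, and since our maps commute with $F$ and $[p]$, they commute with $V$ and preserve $\tau$.
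\end{proof}

\section{Algebraization of Formal Isomorphisms}

In characteristic $0$ the next lemma follows from Ax's theorem on analytic subgroups \cite{Ax}. Analogues of that theorem in characteristic $p$ were studied by Kowalski \cite{Ko}, and a general one is announced in \cite[Theorem 6.1]{GF}. The case we need has a short direct proof.

\begin{lem}\label{rigid}
Let $P,P'$ be abelian varieties and let $\varphi:\hat P\to\hat P'$ be an isomorphism of formal groups. Let $Z\subset P$ and $Z'\subset P'$ be closed subvarieties through the origins. Suppose that $Z$ generates $P$ and has finite stabilizer, and that $\varphi$ maps an irreducible component $W$ of $\Spec\hat\cO_{Z,0}$ onto an irreducible component of $\Spec\hat\cO_{Z',0}$. Then the graph $\Gamma$ of $\varphi$ is the formal group of an abelian subvariety $G\subset P\times P'$.
\end{lem}

\begin{proof}
Use $\varphi$ to identify $R=\hat\cO_{P,0}$ with $\hat\cO_{P',0}$, and the $e$-th Frobenius kernel $H_e$ of $P$ with that of $P'$. As $H_e$ is finite, it acts on the \textit{scheme} $\Spec R$, and the two maps from $\Spec R$ to $P$ and $P'$ are equivariant.

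Let $w$ be the generic point of $W$ and let $\kappa$ be its residue field. Its images $z\in Z(\kappa)$ and $z'\in Z'(\kappa)$ lie over the generic points. The inverse images of $Z$ and $Z'$ in $\Spec R$ are reduced and equidimensional, by excellence. Hence both coincide with $W$ near $w$, and $\dim W=\dim Z'$. The orbit map $H_{e,\kappa}\to\Spec R$ of $w$ has set-theoretic image $\{w\}$. Pulling back along it, we find
\begin{equation}\label{germ}
(Z-z)\cap H_{e}=(Z'-z')\cap H_{e}\qquad\text{for all }e
\end{equation}
as schemes over $\kappa$. Let $S\subset P\times P'$ be the Zariski closure of $(z,z')$ over $k$. It contains the origin. The equality \eqref{germ} descends to $k(S)$, so it holds for every generic point $(z,z')$ of $S$ with values in a large algebraically closed field $\Omega$.

A subvariety through the origin is determined by its intersections with all the $H_e$. Thus \eqref{germ} shows that $z'$ determines $Z_\Omega-z$, and hence determines $z$ up to the finite stabilizer of $Z$. Therefore $z$ is algebraic over $k(z')$, and
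$$\dim S=\dim Z'=\dim W.$$

Now let $R_2=\hat\cO_{P\times P',0}$, and regard $W\subset\Gamma$ as closed subschemes of $\Spec R_2$. By the equality of dimensions, $W$ is a component of the inverse image of $S$, so the two coincide near $w$. The map $(a,b)\mapsto\varphi^{-1}(b)-a$ from $\Spec R_2$ to $\Spec R$ has fibre $\Gamma$ over the origin, and it is equivariant for the corresponding homomorphism $H_e\times H_e\to H_e$. So if $\epsilon$ is a point of $(H_e\times H_e)_\kappa$ such that $w+\epsilon$ lies in $W$, then $\epsilon$ lies in $\Gamma$. Descending to $k(S)$ again, we obtain
\begin{equation}\label{leaf}
(S_\Omega-s)^\wedge\subset\Gamma_\Omega\qquad\text{for every generic point $s\in S(\Omega)$.}
\end{equation}

Let $G$ be the abelian subvariety generated by $S$. For large $m$ the sum map $S^m\to G$ is surjective, hence flat at a generic point $(s_1,\dots,s_m)$. So the sum map $\prod_j(S_\Omega-s_j)^\wedge\to\hat G_\Omega$ is faithfully flat, and \eqref{leaf} gives $\hat G\subset\Gamma$. But $G$ surjects onto $P$, because $Z$ generates $P$. As $\Gamma$ is formally smooth of dimension $\dim P$, we conclude that $\hat G=\Gamma$.
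\end{proof}

Both projections of $G$ are then \'etale isogenies. To apply the lemma we must find subvarieties of $P$ whose germs can be read off from the Nori type.

\section{The Albanese Variety}

\subsection{The Simple Case}

Let $\Sigma_e\subsetneq P$ be the closed set of points at which one of the sheaves $M^i$ or $\operatorname{coker}(\tau^e:M^i\to V^{e*}M^i)$, $i\geq0$, is not locally free. We show that these sets are not too small. The growth of lengths under Frobenius is used here in the spirit of the intersection theorem of Peskine and Szpiro \cite{PS}.

\begin{prop}\label{jump}
If $g>d$, then some $\Sigma_e$ has an irreducible component of positive dimension which contains a torsion point.
\end{prop}

\begin{proof}
Suppose not. Choose $m\geq1$ such that, for every $i$, the generic rank of $\tau^e$ on $M^i$ is constant for $e\geq m$. Put $N=2m(d+1)$ and $T=P[p^{2N+1}](k)$. Let $S=\coprod_{z\in T}\Spec\cO_{P,z}$ and $U=S\setminus T$. Below, all indices $a\leq b$ lie between $0$ and $2N+1$.

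By our assumption, the sheaves $\cH^i(K_a)$ and the cokernels of the maps $\cH^i(K_a)\to\cH^i(K_b)$ are locally free on $U$. For $b-a\geq m$ these maps all have the same rank. So on $U$, and in this range, the kernel does not depend on $b$ and the image does not depend on $a$.

Let $D_{a,b}=\Phi(F^b_*\cO_X/F^a_*\cO_X)$, which is a cone of $K_a\to K_b$. Let $b-a\geq m$. By the last paragraph, the shift $(a,b)\mapsto(a+m,b+m)$ induces zero on the kernel and on the cokernel of $\cH^i(K_a)\to\cH^i(K_b)$ over $U$. So a shift by $2m$ induces zero on the cohomology sheaves of $D_{a,b}|_U$. These lie in degrees $0,\dots,d$, so a shift by $N$ induces zero on hypercohomology over $U$. Since $g>d$ we have $H^g(S,D_{a,b})=0$, and the boundary map from $H^{g-1}(U,D_{a,b})$ to the local cohomology $H^g_T(D_{a,b})$ is onto. Therefore
\begin{equation}\label{zero}
H^g_T(D_{0,N+1})\longrightarrow H^g_T(D_{N,2N+1})\quad\text{is zero.}
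\end{equation}

Put $G_a=H^g_T(K_a)$. On $S$ the complex $D_{a,b}$ is represented by free modules in non-negative degrees, and the local rings have depth $g$. Hence $H^{g-1}_T(D_{a,b})=0$. It follows that $G_a\subset G_b$ and $G_b/G_a\subset H^g_T(D_{a,b})$. Now \eqref{zero} gives $G_{N+1}=G_N$.

On the other hand, represent $K_0$ on $S$ by a free complex $C^0\to C^1\to\cdots$. Then $G_0$ is the Matlis dual of the cokernel of $(C^1)^\vee\to(C^0)^\vee$. The fibre of this cokernel at a point $z$ is dual to the space of sections of $\cP_z$, so its support is exactly the origin. Thus $G_0$ has finite length $l>0$. By flat base change $G_a=V^{a*}G_0$ has length $lp^{ga}$. This contradicts $G_{N+1}=G_N$.
\end{proof}

\begin{thm}\label{isogeny}
Let $X$ and $Y$ be smooth projective varieties with isomorphic Nori types. If $\Alb(X)$ is simple and $g>d$, then $\Alb(X)$ and $\Alb(Y)$ are isogenous.
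\end{thm}

\begin{proof}
Let $Z$ be a component of $\Sigma_e$ of positive dimension through a torsion point $z$. Local freeness can be tested after completion. So by \ref{formal}, $\varphi$ maps $(\Sigma_e-z)^\wedge$ onto $(\Sigma'_e-\alpha(z))^\wedge$. In particular it maps a formal branch of $Z-z$ onto a formal branch of a component of $\Sigma'_e-\alpha(z)$. Since $P$ is simple and $0<\dim Z<g$, the variety $Z-z$ generates $P$ and has finite stabilizer. By \ref{rigid}, $P$ and $P'$ are isogenous, and so are their duals.
\end{proof}

\subsection{The Hasse--Witt Divisor}

From now on we only use the top cohomology $M=M^d$. Put $M_\infty=\varinjlim_eV^{e*}M$, and let $I$ be the image of $M$ in $M_\infty$. Thus $I=M/\ker\tau^e$ for large $e$, and $\tau$ induces an injection $I\to V^*I$.

\begin{defn}
If $I$ is non-zero and torsion-free, the \textit{Hasse--Witt divisor} $\Theta\subset P$ of $X$ is the divisor of the determinant of $I\to V^*I$. Its class is $\Theta\equiv(p-1)c_1(I)$.
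\end{defn}

In the rest of this subsection, $d\geq1$, the Albanese map $X\to A$ is a closed immersion, and $\omega_X$ is ample. The case $c=0$ of the next lemma, and the way of dealing with inseparable polarizations in its proof, come from \cite[\S3.1]{HP}.

\begin{lem}\label{vanish}
Let $B\subset P$ be an abelian subvariety of codimension $c$, let $z\in P(k)$ be a torsion point, and let $\iota:B\to P$ be the map $b\mapsto z+b$. Let $N$ be an ample line bundle on $B$. Then for $e\gg0$
$$H^i(B,L\iota^*K_e\otimes N)=0\qquad\text{for all }i\leq d-\max(c,1).$$
\end{lem}

\begin{proof}
Let $q:X\to B^\vee$ be the restriction of the surjection $A\to B^\vee$, and let $W$ be the Fourier--Mukai transform of $N$, a vector bundle on $B^\vee$. By base change and the projection formula, the group in question is $H^i(X,F^{e*}(\cP_z\otimes q^*W))$. Its Serre dual is
\begin{equation}\label{dual}
H^{d-i}\big(X,\ \omega_X\otimes\cP_z^{-p^e}\otimes q^*F^{e*}W^\vee\big).
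\end{equation}
As $z$ is torsion, there are only finitely many sheaves of the form $\cG=R^jq_*(\omega_X\otimes\cP_z^{-p^e})$. They vanish for $j\geq\max(c,1)$. Indeed, the fibres of $A\to B^\vee$ are translates of the abelian variety $(P/B)^\vee$, of dimension $c$. So a fibre of $q$ either has dimension less than $c$ or is an abelian variety, and on an abelian variety an ample line bundle has no higher cohomology. Finally, $R^cq_*$ commutes with base change because it is the top direct image.

By the Leray spectral sequence for \eqref{dual}, it remains to show that $\cG_e=\cG\otimes F^{e*}W^\vee$ has no higher cohomology for $e\gg0$. Let $\lambda:B\to B^\vee$ be the polarization defined by $N$. Then $\lambda^*\cG_e$ is a sum of copies of $\lambda^*\cG\otimes N^{p^e}$, so it has no higher cohomology for $e\gg0$. Every $\beta\in(\ker\lambda^\vee)(k)$ is a quotient of $\lambda_*\cO_B$, with kernel an iterated extension of elements of the same group. Since $\cG_e\otimes\lambda_*\cO_B=\lambda_*\lambda^*\cG_e$, descending induction on $j$ gives $H^j(\cG_e\otimes\beta)=0$ for all $j>0$ and all such $\beta$.
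\end{proof}

We also need a theorem of Pink and Roessler \cite{PR}, in the form stated in \cite[Theorem 2.3.6]{HP}: \textit{if $P$ has no supersingular factor and $Z\subset P$ is a closed subset with $pZ\subset Z$, then every component of $Z$ of maximal dimension is a translate of an abelian subvariety by a torsion point.}

\begin{prop}\label{ample}
If $A$ has no supersingular factor, then $I$ is non-zero and torsion-free, and $\Theta$ is ample.
\end{prop}

\begin{proof}
The sheaves $\varinjlim_e\cH^i(K_e)$ are not all zero, since the derived fibre at the origin gives $\varinjlim_eH^0(X,F^e_*\cO_X)\neq0$. Take the smallest $i$ for which this sheaf is non-zero. It has a non-zero section after twisting by some ample $N$, so $\varinjlim_eH^i(P,K_e\otimes N)\neq0$. By \ref{vanish} with $B=P$ we get $i=d$. Hence $M_\infty$ is the only non-zero cohomology sheaf of the limit, and $I\neq0$.

Let $J$ be the torsion subsheaf of $I$, and suppose that $J\neq0$. As $V$ is flat, $\tau$ embeds $J$ in $V^*J$, so $p\Supp J\subset\Supp J$. Thus some component of $\Supp J$ is of the form $\iota(B)$, with $\iota$ as in \ref{vanish} and $c>0$. Then $J$ has a non-zero subsheaf killed by the ideal of $\iota(B)$, so $\Hom(\iota_*N^{-1},M_\infty)\neq0$ for some ample $N$. But the normal bundle of $\iota$ is trivial, and duality for $\iota$ gives
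$$\Hom(\iota_*N^{-1},M_\infty)=\varinjlim_e\Ext^d(\iota_*N^{-1},K_e)=\varinjlim_eH^{d-c}(B,L\iota^*K_e\otimes N)=0.$$
So $I$ is torsion-free, say of rank $r\geq1$.

By relative duality, $I^\vee\subset M^\vee=pr_{2*}(pr_1^*\omega_X\otimes\cP^{-1})$. For general $x_1,\dots,x_r\in X(k)$, evaluation at these points is therefore a generic isomorphism $I^\vee\to\bigoplus_j\cP_{x_j}^{-1}$. So $\det I\otimes\cP_{x_1+\dots+x_r}^{-1}$ has a non-zero section. If $\det I$ were not ample, it would consequently be numerically trivial on an abelian subvariety $B\neq0$. An effective divisor which is numerically trivial on $B$ misses a general translate of $B$, and hence its line bundle is trivial on $B$. So the image of $x_1+\dots+x_r$ in $B^\vee$ would be constant. This is impossible, as $X$ generates $A$. Thus $\det I$ and $\Theta$ are ample.
\end{proof}

\subsection{The Embedded Case}

\begin{prop}\label{algebraic}
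Assume \eqref{star}. Suppose that the Hasse--Witt divisor $\Theta$ of $X$ is defined and ample, and that none of its components is a coset. Then for any isomorphism between the Nori types of $X$ and of a smooth projective variety $Y$, the maps $\alpha$ and $\varphi$ of \ref{formal} are induced by an isomorphism of abelian varieties $P\to P'$.
\end{prop}

\begin{proof}
Define $I'$ and $\Theta'$ from $M'^d$, where $d=\dim X$. This makes sense by \ref{formal}, since all points are visible, and we have
\begin{equation}\label{match}
\varphi\big((\Theta-z)^\wedge\big)=(\Theta'-\alpha(z))^\wedge\qquad\text{for all }z\in P(k).
\end{equation}

\textit{First we algebraize $\varphi$.} Let $D$ be a component of $\Theta$, and let $z\in D$ be a smooth point of $\Theta_{\rm red}$. Then $\varphi$ maps $(D-z)^\wedge$ onto $(D'-\alpha(z))^\wedge$ for a component $D'$ of $\Theta'$. Let $B_D$ and $B_{D'}$ be the largest abelian subvarieties stabilizing $D$ and $D'$. An infinitesimal subgroup stabilizes a subvariety if and only if it stabilizes its completion at one point. So $\varphi(\hat B_D)=\hat B_{D'}$, and $\varphi$ descends to the formal groups of $P/B_D$ and $P'/B_{D'}$.

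The divisor $(D-z)/B_D$ has finite stabilizer, and it generates $P/B_D$ because it is not a coset. By \ref{rigid}, the graph of the descended map is the formal group of an abelian subvariety of $P/B_D\times P'/B_{D'}$. Let $G_D$ be its inverse image in $P\times P'$. The formal group of $G_D$ contains the graph $\Gamma$ of $\varphi$, and $G_D\cap(P\times0)$ is a finite extension of $B_D$. As $\Theta$ is ample, $\bigcap_DB_D$ is finite. Hence $\bigcap_DG_D$ is finite over $P'$ and has dimension at most $g$. Its reduced identity component $G$ therefore satisfies $\hat G=\Gamma$. The projections $u:G\to P$ and $u':G\to P'$ are \'etale isogenies.

\textit{Next we compare $G$ with $\alpha$.} Consider the homomorphism of abstract groups
$$\delta=\alpha\circ u-u':G(k)\longrightarrow P'(k).$$
Let $Z$ be a component of $u^{-1}(\Theta)$ and let $y\in Z(k)$. Since $\varphi\circ\hat u=\hat u'$, the equality \eqref{match} at $u(y)$ shows that $u'(Z)+\delta(y)$ is contained in $\Theta'$. It is thus one of finitely many divisors. So $\delta(Z(k))$ is finite modulo the stabilizer $T_Z\subset P'(k)$ of $u'(Z)$. The divisor $Z$ is not a coset, so $Z+Z=G$. Hence the divisible group $\delta(G(k))$ is finite modulo $T_Z$, which forces $\delta(G(k))\subset T_Z$.

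The divisor $\sum_Zu'(Z)$ is ample, so $\bigcap_ZT_Z$ is finite. By divisibility again, $\delta=0$. As $\alpha$ is injective, $u$ and $u'$ have the same kernel on $k$-points. This kernel is trivial because $G\subset P\times P'$. So $u$ and $u'$ are isomorphisms, and $u'\circ u^{-1}$ induces $\alpha$ and $\varphi$.
\end{proof}

\begin{thm}\label{albanese}
Assume \eqref{star}. Let $X$ be a smooth closed subvariety of an abelian variety, with $\omega_X$ ample and $\Alb(X)$ without elliptic factor. Then an isomorphism between the Nori types of $X$ and of a smooth projective variety $Y$ induces an isomorphism $\Alb(X)\cong\Alb(Y)$.
\end{thm}

\begin{proof}
We may assume $d\geq1$. The given embedding factors through the Albanese map, so the latter is a closed immersion. An abelian variety without elliptic factor has no supersingular factor and no coset of codimension one. Now apply \ref{ample} and \ref{algebraic}, and dualize.
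\end{proof}

\section{Hypersurfaces in Abelian Varieties}

\subsection{The Reconstruction}

Let $A$ be an abelian variety of dimension $g\geq4$ with dual $P$, let $L$ be an ample line bundle on $A$, and let $s\neq0$ be a section of $L$. Put $r=h^0(L)$ and $\cE=\Phi(L^{-1})[g]$. By Convention (iv), $c_1(\cE)$ is ample and $\ch_2(\cE)\equiv c_1(\cE)^2/2r$. The map $L^{-1}\to F_*L^{-1}$, $\xi\mapsto s^{p-1}\xi^p$, induces a map of vector bundles of rank $r$
$$\tau_s:\cE\longrightarrow V^*\cE.$$
Trivialize $\omega_A$ by an invariant form, and write $C:F_*(N^p)\to N$ for the Cartier operator twisted by a line bundle $N$. The transpose of the fibre of $\tau_s$ at $z$ is then
\begin{equation}\label{cartier}
H^0(A,L\otimes\cP_{-pz})\longrightarrow H^0(A,L\otimes\cP_{-z}),\qquad v\longmapsto C(s^{p-1}v).
\end{equation}

\begin{defn}\label{admissible}
The section $s$, or its divisor $X$, is \textit{admissible} if
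\begin{enumerate}[(i)]
\item $\tau_s$ is generically invertible;
\item the locus where $\tau_s$ has corank at least $2$ has codimension at least $3$ in $P$;
\item no component of the divisor of $\det\tau_s$ is a coset.
\end{enumerate}
\end{defn}

\begin{ex}\label{theta}
Let $L$ be a principal polarization. Then $r=1$, and $\tau_s\neq0$ because $\Phi$ is an equivalence. So every theta divisor in an abelian variety without elliptic factor is admissible.
\end{ex}

\begin{thm}\label{reconstruct}
Assume \eqref{star}. Let $X$ be a smooth admissible ample divisor in an abelian variety $A$ of dimension $g\geq4$. Let $Y$ be a smooth closed subvariety of an abelian variety. If $X$ and $Y$ have isomorphic Nori types, then $X\cong Y$ over $k$.
\end{thm}

\begin{proof}
Translate $X$ so that $x=0$. We have $H^i(X,\cP_z)=H^i(A,\cP_z)$ for $i\leq g-2$ and all $z$. So $P\to\Pic_X$ is injective on points and bijective on tangent spaces, and $A=\Alb(X)$. Applying $\Phi$ to $0\to L^{-1}\to\cO_A\to\cO_X\to0$, we find $\Phi(\cO_X)=M[1-g]$ and an exact sequence
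$$0\longrightarrow M\longrightarrow\cE\longrightarrow k(0)\longrightarrow0$$
in which $\tau_s$ restricts to $\tau$. Hence $\tau$ is injective, $I=M$, and $\Theta$ is the divisor of $\det\tau_s$. It is ample, and \ref{algebraic} applies.

We may therefore identify $P'$ with $P$ in such a way that $\alpha$ and $\varphi$ become the identity. Then $Y$ is a closed subvariety of $\Alb(Y)=A$. The sheaf $M'=M'^{g-1}$ has rank $r>0$, so $\dim Y\geq g-1$ and $Y\neq A$. Thus $Y$ is a divisor, and $h^0(\cO_A(Y)\otimes\cP_z)=r$ for general $z$. So $Y$ is ample, and the description of the first paragraph applies to $Y$ as well. By \ref{formal}, $\tau'$ is injective and $\Theta'=\Theta$.

Put $\cB_X=F_*\cO_X/\cO_X$, a sheaf on $A$ with support $X$, and define $\cB_Y$ similarly. Then
$$Q:=\operatorname{coker}\tau=\Phi(\cB_X)[g-1],\qquad Q':=\operatorname{coker}\tau'=\Phi(\cB_Y)[g-1].$$
By \ref{formal}, $Q$ and $Q'$ have isomorphic completed stalks at every closed point of $P$.

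\textit{We claim that $\mathcal{E}nd(Q)=\cO_\Theta$.} The map $k(0)\to V^*k(0)$ is the transform of $\cO_A\to F_*\cO_A$, so it is non-zero and hence injective. By the snake lemma, $Q$ is a subsheaf of finite colength of $\operatorname{coker}\tau_s$. The latter is an $\cO_\Theta$-module of projective dimension one over $\cO_P$, so it has no embedded points. It is invertible on $\Theta$ wherever $\tau_s$ has corank one. Thus $Q$ is invertible on an open set $j:\Theta^\circ\hookrightarrow\Theta$ whose complement has codimension at least $2$, and
$$\cO_\Theta\subset\mathcal{E}nd(Q)\subset j_*\cO_{\Theta^\circ}.$$
Since $\Theta$ is Cohen--Macaulay, the two ends agree. This proves the claim.

It follows, by checking on completed stalks, that $N=\mathcal{H}om(Q,Q')$ is a line bundle on $\Theta$ and that $Q'\cong Q\otimes N$. Now we use the Grothendieck--Lefschetz theorem \cite[Expos\'e XII, Corollaire 3.6]{SGA2}: \textit{if $\Theta$ is an effective ample divisor, not necessarily reduced, on a smooth projective variety $P$ of dimension at least $4$, and $H^i(\Theta,\cO_\Theta(-m\Theta))=0$ for $i=1,2$ and all $m>0$, then $\Pic(P)\to\Pic(\Theta)$ is bijective.} The vanishing holds here because $\cO_P(-m\Theta)$ has cohomology only in degree $g\geq4$. So $N$ extends to a line bundle on $P$, which we also call $N$.

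We have $\ch_1(Q)=\Theta\equiv(p-1)c_1(\cE)$ and
$$\ch_2(Q)\equiv(p^2-1)\ch_2(\cE)\equiv\frac{p+1}{2r(p-1)}\,\Theta^2.$$
The same formula holds for $Q'$. As $\ch_2(Q')=\ch_2(Q)+\Theta\cdot N$, we get $\Theta\cdot N\equiv0$. In particular $N\cdot\Theta^{g-1}=N^2\cdot\Theta^{g-2}=0$, so $N\equiv0$ by the Hodge index theorem. Thus $N\in\Pic^0(P)$, and by Mukai's equivalence $\cB_Y$ is isomorphic to a translate of $\cB_X$. Taking supports, we see that $Y$ is a translate of $X$.
\end{proof}

\subsection{The General Hypersurface}

It remains to produce admissible hypersurfaces of large degree. We start from an \'etale cover of a theta divisor, for which $\tau_s$ is diagonal, and perturb it. Fix $n\geq3$ prime to $2p$.

Let $(A_0,L_0)$ be a principally polarized abelian variety with dual $P_0$. For $y\in P_0(k)$, let $\vartheta_y$ be a generator of the line $H^0(A_0,L_0\otimes\cP_y)$. Put
$$c(y,y')=C\big(\vartheta_0^{p-2}\,\vartheta_{p(y-y')}\,\vartheta_{-py}\big)\in H^0(A_0,L_0\otimes\cP_{-y'}).$$
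This is defined up to a non-zero scalar, and its vanishing is a closed condition, also when $(A_0,L_0)$ varies in a family. Let $\Delta=\{y\in P_0\mid c(y,y)=0\}$.

\begin{lem}\label{elliptic}
Let $A_0=E$ be an ordinary elliptic curve with origin $o$, and let $L_0=\cO(o)$. Let $T\subset E^\vee(k)$ be the set of points of order $p$, and let $\eta\neq0$ be a torsion point of order prime to $p$. Then $\Delta\subset T$. Moreover $c(y,y+\eta)\neq0$ if $y\in T$, if $y+\eta\in T$, or if $y$ is general.
\end{lem}

\begin{proof}
The section $\vartheta_y$ has one zero, which is $o$ exactly when $y=0$. A section of $N^p$ which vanishes at $o$ to order exactly $p-1$ has non-zero image under $C$. This shows that $c(y,y)\neq0$ if $py\neq0$, and that $c(y,y+\eta)\neq0$ if $y\in T$. The latter then holds for general $y$ too. Also $c(0,0)=\vartheta_0C(1)\neq0$, since $E$ is ordinary.

Now let $y'=y+\eta\in T$, and let $\gamma$ be a trivialization of $(\cP_{-y'})^p$. Up to a scalar,
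$$\vartheta_0^{p-2}\,\vartheta_{-p\eta}\,\vartheta_{-py}=\vartheta_0^p\,f\gamma,$$
where $f$ is a rational function with a double pole at $o$ and no other pole. In local frames of $\cP_{-y'}$, the section $\gamma$ is given by units whose logarithmic derivatives glue to a regular $1$-form. This form is non-zero, because $\cP_{-y'}$ is non-trivial. So it does not vanish at $o$. If $\omega$ is the invariant form, then $f\omega$ has residue zero at $o$ by the residue theorem. Hence $\gamma f\omega$ has a non-zero residue at $o$, and $C(\gamma f\omega)\neq0$.
\end{proof}

\begin{lem}\label{position}
There are a principally polarized abelian variety $(A_0,L_0)$ of dimension $g$ and a Lagrangian subgroup $H\cong(\Z/n)^g$ of $P_0[n]$ with the following properties.
\begin{enumerate}[{\rm(i)}]
\item For $1\leq j\leq3$ and distinct $\eta_1,\dots,\eta_j\in H$, the intersection of the sets $\Delta-\eta_i$ has codimension at least $j$.
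\item For distinct $\eta_1,\eta_2\in H$, the set of $y\in(\Delta-\eta_1)\cap(\Delta-\eta_2)$ with $c(y+\eta_1,y+\eta_2)=0$ has codimension at least $3$ in $P_0$.
\end{enumerate}
\end{lem}

\begin{proof}
The moduli space of principally polarized abelian varieties with a symplectic basis of $P_0[n]$ is irreducible \cite[Chapter IV, 5.10]{FC}. Let $H$ be spanned by the first $g$ basis vectors. We have finitely many open conditions, so it is enough to verify each one at some point. We take $A_0=E^g$ with $E$ ordinary, and choose the level structure according to the condition.

Let $H_1$ be generated by the differences of the $\eta_i$. For every prime $\ell\mid n$, the group $H_1[\ell]$ is an isotropic subspace of dimension at most $2$ of $P_0[\ell]$. Since $\ell$ is odd, there are $b_1,\dots,b_g\in\F_\ell^*$ with sum zero. If $e,f$ is a basis of $E^\vee[\ell]$, then $(e,\dots,e)$ and $(b_1f,\dots,b_gf)$ span an isotropic plane which projects injectively to every factor. By Witt's theorem and the surjectivity of ${\rm Sp}_{2g}(\Z/n)\to\prod_{\ell\mid n}{\rm Sp}_{2g}(\F_\ell)$, we can thus choose the level structure so that $H_1$ projects injectively to every factor of $(E^\vee)^g$.

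On $E^g$, the section $c(y,y')$ is the product of the sections $c(y_m,y'_m)$ attached to the factors. By \ref{elliptic}, a point of $\Delta$ has a coordinate in $T$. The points $y+\eta_i$ and $y+\eta_{i'}$, for $i\neq i'$, cannot have their $m$-th coordinates both in $T$, since these coordinates differ by a non-zero $n$-torsion point. This gives (i).

It also shows that $(\Delta-\eta_1)\cap(\Delta-\eta_2)$ lies in finitely many cosets of codimension $2$. Each of them is obtained by fixing one coordinate of $y+\eta_1$, and a different coordinate of $y+\eta_2$, in $T$. At a general point of such a coset, every factor of $c(y+\eta_1,y+\eta_2)$ is non-zero by the three cases of \ref{elliptic}. This gives (ii).
\end{proof}

Let $\mathcal S_{g,n}$ be the space of triples $(A,\theta,X)$, where $(A,\theta)$ is a principally polarized abelian variety of dimension $g$, rigidified by a symplectic level $n$ structure, and $X$ is an effective divisor of class $n\theta$. It is a projective bundle over a torsor under the dual of the universal abelian scheme. Hence it is irreducible.

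\begin{thm}\label{general}
On a dense open subset of $\mathcal S_{g,n}$ the divisor $X$ is smooth and admissible.
\end{thm}

\begin{proof}
The maps $F^*\tau_s:F^*\cE\to[p]^*\cE$ vary algebraically in families, so (i) and (ii) of \ref{admissible} are open conditions. We first find one point where they hold.

Take $(A_0,L_0,H)$ as in \ref{position}. Put $P=P_0/H$, let $\psi:A\to A_0$ be the isogeny dual to $P_0\to P$, and let $L=\psi^*L_0$. Since $H$ is Lagrangian, the class of $L$ is $n$ times a principal polarization. Consider the sections
$$s_t=\psi^*\vartheta_0+t^p\sum_{0\neq\eta\in H}\psi^*\vartheta_\eta,\qquad t\in\A^1.$$
The exponent $p$ makes $\tau_{s_t}$ a polynomial in $t$.

Pull everything back along the \'etale map $P_0\to P$. Then $\cE$ and $V^*\cE$ split into line bundles indexed by $H$. At $y\in P_0$, the source of \eqref{cartier} has the basis $\psi^*\vartheta_{-p(y+\eta)}$ and its target has the basis $\psi^*\vartheta_{-(y+\eta)}$, where $\eta\in H$. The Cartier operator commutes with the \'etale pull-back $\psi^*$. So, locally on $P_0$, the matrix of $\tau_{s_t}$ is
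$$D(y)+tB(y)+O(t^2),$$
where, up to units, $D$ is diagonal with entries $c(y+\eta,y+\eta)$, and the off-diagonal entries of $B$ are the $c(y+\eta_1,y+\eta_2)$. By \ref{position}(i), $\det D\neq0$. Hence \ref{admissible}(i) holds for general $t$.

Suppose that \ref{admissible}(ii) fails for every $t$. Then the locus of corank at least $2$ in $P_0\times\A^1$ has an irreducible component $Z$ of dimension at least $g-1$ which dominates $\A^1$. As $P_0$ is proper, the fibre of $Z$ over $t=0$ is non-empty, of dimension at least $g-2$. By \ref{position} it contains a point $y$ at which exactly two diagonal entries of $D$ vanish, say those of $\eta_1$ and $\eta_2$, and at which $B_{\eta_1\eta_2}\neq0$. Delete the row $\eta_2$ and the column $\eta_1$. The resulting minor is
$$\pm\,t\,B_{\eta_1\eta_2}\prod_{\eta\neq\eta_1,\eta_2}D_{\eta\eta}+O(t^2),$$
which is $t$ times a unit near $(y,0)$. But this minor vanishes on $Z$, and $Z$ dominates $\A^1$. This is a contradiction. So (i) and (ii) of \ref{admissible} hold on a dense open subset of $\mathcal S_{g,n}$.

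Over the geometric generic point of $\mathcal S_{g,n}$ the abelian variety is simple, since simple Jacobians of dimension $g$ exist in every characteristic \cite{Mo}. So all components of the divisor of $\det\tau_s$ have finite stabilizer there. This property spreads out to a dense open subset, which gives \ref{admissible}(iii). Finally $n\theta$ is very ample because $n\geq3$, so the general $X$ is smooth by Bertini's theorem.
\end{proof}

Theorem \ref{A} now follows from \ref{reconstruct}, \ref{general} and \ref{theta}.

\section{Further Remarks}

The inequality $g>d$ in \ref{C} is sharp. If $X$ is an abelian variety, then $\pi^N(X,0)=\varprojlim_nX[n]$ \cite{Nori2}. The universal torsor has no higher cohomology of its structure sheaf, because $[p]^*$ kills $H^i(X,\cO_X)$ for $i>0$. So the Nori type of $X$ depends only on the group scheme, which is the same for all ordinary abelian varieties of a given dimension. Thus an abelian variety is not determined by its own Nori type, although over $\bar{\F}_p$, in the absence of elliptic factors, it is determined by that of any smooth ample divisor of dimension at least $2$ in it.

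Two questions remain open. We do not know whether the conclusion of \ref{A} holds for every $X$ as in \ref{B}. Our proof needs the cokernel of Frobenius to have only scalar endomorphisms, and condition (ii) of \ref{admissible} does fail for special hypersurfaces, such as the divisor of $s_0$ in the proof of \ref{general}. Nor do we know whether \ref{A} holds for $\pi^N$ when $k\neq\bar{\F}_p$. In that case the Nori type compares $Q$ and $Q'$ only at torsion points, whereas the gluing in \ref{reconstruct} uses all points of $\Theta$.

\end{document}
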